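\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Prescribed areas of triangles in planes over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a set $E\subseteq\F_q^2$ with at least $2q^{4/3}$ points determines every nonzero triangle area, and that $3q^{4/3-1/138}$ points suffice in characteristic at least $5$. The exponent known previously was $3/2$. The first result comes from an estimate, optimal up to a constant, for the number of triangles of a given area with vertices in three given sets. We also show that if $|E|=Kq$ with $K>1$, then the triangles at a suitable common vertex miss fewer than $\frac{q}{K(K-1)}$ nonzero areas.

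Iosevich, Rudnev and Zhai conjectured that any $q^{d-1}+1$ points of $\F_q^d$ determine all nonzero volumes. We prove this for $d\geq3$ and disprove it for $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os, Purdy and Straus asked how few triangle areas can be determined by $n$ non-collinear points in $\R^2$. Pinchasi (\cite{Pi}) showed that the answer is $\lfloor\frac{n-1}{2}\rfloor$. Over the field $\F_q$ with $q$ elements there are only $q-1$ nonzero areas, so one asks how many points force most of them, or all of them, to occur. A line shows that $q$ points force none.

Iosevich, Rudnev and Zhai (\cite{IRZ}) proved that a set $E\subseteq\F_q^2$ with $|E|>q$ determines at least $\frac{q-1}{2}$ areas on a common base. They also obtained more than $\frac q2$ areas at a common vertex when $|E|\geq64q\log_2q$, and the published version of their paper has $q-o(q)$ such areas when $|E|=\Omega(q\log q)$. Lund and Saraf (\cite{LS}) removed the logarithm; see also Pham and Vinh (\cite{PV}). For $|E|=Kq$ with $K$ large, these arguments produce a vertex at which $O(q/K)$ areas are missing.

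Much less is known about obtaining \emph{every} area. The best sufficient condition that we know of in the literature is $|E|>q^{3/2}$, which follows from the theorem of Hart and Iosevich on dot products (\cite{HI}); see Vinh (\cite{V1}) for the corresponding count of triangles. The Szemer\'edi--Trotter theorem over prime fields, proved recently by Lewko (\cite{Le}) and by Miao and Xie (\cite{MX}), bounds incidences from above and does not by itself produce a triangle of prescribed area.

It was conjectured in \cite[Remark 2]{IRZ} that $q+1$ points always determine all areas, and more generally that $q^{d-1}+1$ points of $\F_q^d$ determine all volumes. Lund and Saraf raised the planar question again in \cite[Section 2.3]{LS}. In this paper we lower the exponent $\frac32$ and decide the conjecture in every dimension.

We keep the notation of \cite{IRZ}. For $E\subseteq\F_q^d$ and $z\in\F_q^d$ put
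$$
V_d^z(E)=\{\det(x^1-z,\ldots,x^d-z):x^j\in E\}\setminus\{0\},\qquad V_d(E)=\bigcup_{z\in E}V_d^z(E).
$$
In the plane we write $x\wedge y=x_1y_2-x_2y_1$, so that the area of the ordered triple $(x,y,z)$ is
$$
\Delta(x,y,z)=\det(x-z,y-z)=(y-x)\wedge(z-x)=x\wedge y+y\wedge z+z\wedge x.
$$
As usual, $\F_q^*=\F_q\setminus\{0\}$.

\subsection{Statement of results}

Our main theorem is the following.

\begin{theorem}\label{main}
Let $E\subseteq\F_q^2$.

\medskip

i) If $|E|\geq2q^{4/3}$, then $V_2(E)=\F_q^*$.

\medskip

ii) If $\F_q$ has characteristic at least $5$ and $|E|\geq3q^{61/46}$, then $V_2(E)=\F_q^*$. Here $\frac{61}{46}=\frac43-\frac1{138}$.

\medskip

iii) If $|E|>q$, then
\begin{equation}\label{pinned}
\sum_{z\in\F_q^2}\bigl(q-1-|V_2^z(E)|\bigr)<\frac{q^3}{|E|-q}.
\end{equation}
In particular, some $z\in E$ satisfies
$$|V_2^z(E)|>q-1-\frac{q^3}{|E|(|E|-q)}.$$
\end{theorem}

\begin{remark}
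For $|E|=Kq$ with $K\geq2$, part iii) reduces the number of areas missing at a vertex from $O(q/K)$ to $O(q/K^2)$, and it does so for the average vertex of $E$. The common base statement of \cite{IRZ} leaves almost no room for improvement at $|E|=q+1$, since an ellipse has $q+1$ points and meets at most $\frac{q+3}{2}$ lines of any parallel class.
\end{remark}

Part i) is the case $A=B=C=E$ of a counting theorem. Let $N_t(A,B,C)$ be the number of triples $(x,y,z)\in A\times B\times C$ with $\Delta(x,y,z)=t$.

\begin{theorem}\label{count}
For every prime power $q$, every $t\in\F_q^*$ and all $A,B,C\subseteq\F_q^2$,
\begin{equation}\label{trilinear}
\left|N_t(A,B,C)-\frac{|A||B||C|}{q}\right|\leq2q\sqrt{|A||B||C|}.
\end{equation}
In particular, $N_t(A,B,C)>0$ whenever $|A||B||C|>4q^4$.
\end{theorem}

Thus the nonzero areas determined by $E$ are asymptotically equidistributed once $|E|/q^{4/3}\to\infty$.

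\begin{remark}\label{sharp}
Both assertions of Theorem \ref{count} are optimal up to constants, for every $q$. Let $p$ be the characteristic, and let $X\subset\F_q$ consist of the elements whose trace to $\F_p$ lies in $\{0,1,\ldots,\lceil p/4\rceil-1\}$. Then $|X|\geq\frac q4$ and $|X-X|\leq\frac{3q}4$. The sets
$$A=B=X\times\{0\},\qquad C=\{z:t\notin z_2(X-X)\}$$
satisfy $|A||B||C|\geq q^4/64$ and $N_t(A,B,C)=0$. Part ii) of Theorem \ref{main} therefore goes below the threshold $q^4$ for the product of three cardinalities.
\end{remark}

\begin{remark}
The proof of Theorem \ref{count} starts by counting pairs of bases whose triangles of area $t$ have their third vertices on the same line. Raz and Sharir (\cite{RS}) used such pairs to bound the number of unit-area triangles in $\R^2$. We show that after two Fourier transforms the count is governed by convolution with a class function on $GL_2(\F_q)$, whose eigenvalues are Kloosterman sums. The proof of part ii) of Theorem \ref{main} is combinatorial. It finds a Kakeya-type configuration among the lines that miss $E$, and then applies an argument of Katz and Tao (\cite{KT}).
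\end{remark}

We turn to the conjecture. For $d\geq3$, the condition $|E|\geq2q^{d-1}$ was shown to suffice in \cite{IRZ}, building on work of Vinh (\cite{V2}). A nearly optimal threshold for $d\geq4$, for simplices with a vertex at the origin, is given in \cite{Det}.

\begin{theorem}\label{conj}
i) Let $d\geq3$ and $E\subseteq\F_q^d$ with $|E|>q^{d-1}$. Then $V_d(E)=\F_q^*$, and all these volumes are attained by simplices with a common base.

\medskip

ii) Let $q$ be a power of $4$. There is a set $E\subset\F_q^2$ with $|E|=\frac{3q}{2}$ such that $V_2(E)$ omits at least $\frac q4$ elements of $\F_q^*$.
\end{theorem}

\begin{remark}
A hyperplane shows that part i) is best possible. We do not determine the true threshold in the plane. In particular, we do not know whether it is $O(q)$, or whether $q+1$ points suffice for all odd $q$.
\end{remark}

\section{Proof of part i) of Theorem \ref{main}}

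It is enough to prove Theorem \ref{count}. Fix $t\in\F_q^*$ and a non-trivial additive character $\chi$ of $\F_q$. Norms of functions are $\ell^2$ norms for counting measure, and norms of matrices are the corresponding operator norms. Every submatrix of the Fourier matrix $(\chi(ab))_{a,b\in\F_q}$ has norm at most $\sqrt q$. Throughout this section the variables $r,r'$ range over $\F_q\setminus\{0,-1\}$.

\subsection{Kloosterman sums and two matrix estimates}\label{kloosterman}

We use the bound of Deligne and Katz for twisted Kloosterman sums over the \'etale algebras $\F_q^3$ and $\F_{q^2}\times\F_q$. See \cite[Sommes trig., \S7]{De} and \cite[4.1.1 and 8.8.5]{Ka}.

\begin{theorem}\label{deligne}
Let $c\in\F_q^*$, let $\rho_1,\rho_2$ be characters of $\F_q^*$, and let $\rho$ be a character of $\F_{q^2}^*$. Then each of the sums
$$
\begin{aligned}
S(\rho_1,\rho_2)&=\sum_{a,b\in\F_q^*}\rho_1(a)\rho_2(b)\,\chi\Bigl(a+b-\frac c{ab}\Bigr),\\
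S(\rho)&=\sum_{\zeta\in\F_{q^2}^*}\rho(\zeta)\,\chi\Bigl(\zeta+\zeta^q-\frac{c}{\zeta^{q+1}}\Bigr)
\end{aligned}
$$
has modulus at most $3q$.
\end{theorem}

The next computation is of a known type. It goes back to Kondo's evaluation of Gauss sums on general linear groups (\cite{Ko}); see also \cite{WZ}.

\begin{lemma}\label{gl2}
Let $c\in\F_q^*$ and $\Phi(g)=\chi(\tr g-c/\det g)$. The matrix $(\Phi(h^{-1}g))$, indexed by $g,h\in GL_2(\F_q)$, has norm at most $3q^2$.
\end{lemma}

\begin{proof}
Since $\Phi$ is a class function, the matrix acts on each irreducible constituent $\pi$ of the regular representation as the scalar
$$\lambda_\pi=\frac1{\dim\pi}\sum_g\Phi(g)\tr\pi(g).$$
We evaluate this from the character table (\cite[Chapter 28]{JL}). There are four kinds of conjugacy classes: scalar with eigenvalue $a$; non-scalar with repeated eigenvalue $a$; with distinct eigenvalues $a,b\in\F_q$; and with eigenvalues $\zeta,\zeta^q\notin\F_q$. Their sizes are $1$, $q^2-1$, $q^2+q$ and $q^2-q$.

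First let $\pi=\rho_1\circ\det$. There are $q-1$ matrices with diagonal $(a,b)$ and determinant $\delta$ if $ab\neq\delta$, and $2q-1$ if $ab=\delta$. Since $\sum_{a,b\in\F_q}\chi(a+b)=0$, we get $\lambda_\pi=qS(\rho_1,\rho_1)$.

The character induced from $(\rho_1,\rho_2)$ on the upper triangular subgroup takes the values
$$(q+1)\rho_1(a)\rho_2(a),\quad\rho_1(a)\rho_2(a),\quad\rho_1(a)\rho_2(b)+\rho_1(b)\rho_2(a),\quad0$$
on the four kinds of classes. Its sum against $\Phi$ is $q(q+1)S(\rho_1,\rho_2)$. If $\rho_1\neq\rho_2$, it is irreducible and $\lambda_\pi=qS(\rho_1,\rho_2)$. If $\rho_1=\rho_2$, subtracting $\rho_1\circ\det$ leaves an irreducible character of degree $q$, for which $\lambda_\pi=qS(\rho_1,\rho_1)$.

The remaining irreducible characters take the values
$$(q-1)\rho(a),\quad-\rho(a),\quad0,\quad-\rho(\zeta)-\rho(\zeta^q),$$
and give $\lambda_\pi=-qS(\rho)$. In all cases $|\lambda_\pi|\leq3q^2$ by Theorem \ref{deligne}.
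\end{proof}

\begin{lemma}\label{Klemma}
For $c\in\F_q^*$, the matrix
$$
\mathcal K_c(\alpha,\beta)=\sum_r\chi\Bigl(r(\beta-\alpha)+\frac{c}{r(r+1)\alpha\beta}\Bigr),\qquad\alpha,\beta\in\F_q^*,
$$
has norm at most $3q$.
\end{lemma}

\begin{proof}
An invertible matrix with no zero in its bottom row can be written uniquely in each of the two forms
$$
g=\begin{pmatrix}x&x-\alpha\\1&1\end{pmatrix}\begin{pmatrix}a_1&0\\0&a_2\end{pmatrix},\qquad
h=\begin{pmatrix}y&y+\beta\\1&1\end{pmatrix}\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix},
$$
with $x,y\in\F_q$ and $\alpha,\beta,a_i,b_i\in\F_q^*$. Given functions $u,v$ on $\F_q^*$, put
$$U(g)=u(\alpha)\chi(x),\qquad V(h)=v(\beta)\chi(-y-\beta),$$
and extend $U,V$ by zero to $GL_2(\F_q)$. Then $\|U\|\|V\|=q(q-1)^2\|u\|\|v\|$. With $k_i=a_i/b_i$ we have
$$
\tr(h^{-1}g)=k_1-\frac{k_2\alpha}{\beta}+(x-y)\frac{k_2-k_1}{\beta},\qquad\det(h^{-1}g)=-\frac{k_1k_2\alpha}{\beta}.
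$$

Now sum $U(g)V(h)\Phi(h^{-1}g)$ over $g$ and $h$. The sum over $x,y$ vanishes unless $k_1=k_2+\beta$, in which case it gives a factor $q^2$. The surviving pairs are $(k_1,k_2)=((r+1)\beta,r\beta)$, and each arises from $(q-1)^2$ choices of $a_1,a_2,b_1,b_2$. Hence
$$
\sum_{g,h}U(g)V(h)\Phi(h^{-1}g)=q^2(q-1)^2\sum_{\alpha,\beta}u(\alpha)v(\beta)\mathcal K_c(\alpha,\beta).
$$
By Lemma \ref{gl2}, the left side has modulus at most $3q^3(q-1)^2\|u\|\|v\|$.
\end{proof}

\begin{lemma}\label{Llemma}
The matrix
$$
\mathcal L(\gamma,\beta)=\sum_r\chi\Bigl(r\beta+\frac{\gamma}{r(r+1)\beta}\Bigr),\qquad\gamma,\beta\in\F_q^*,
$$
has norm at most $3q$.
\end{lemma}

\begin{proof}
We have $\mathcal L(\gamma,\beta)=\sum_{y\neq0}\chi(\gamma/y)\mathcal P(y,\beta)$, where
$$\mathcal P(y,\beta)=\sum_{r:\ r(r+1)\beta=y}\chi(r\beta).$$
So $\|\mathcal L\|\leq\sqrt q\,\|\mathcal P\|$, and it suffices to show that $\|\mathcal P\mathcal P^*\|\leq8q$. The $(y,y')$ entry of $\mathcal P\mathcal P^*$ is the sum of $\chi(\beta(r-r'))$ over the solutions $(\beta,r,r')$ of
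\begin{equation}\label{conic}
r(r+1)\beta=y,\qquad r'(r'+1)\beta=y'.
\end{equation}
If $y=y'$, there are at most $2q$ solutions.

Let $y\neq y'$, so that $r\neq r'$. Put $\sigma=\frac{r+1}{r'+1}$ and $\tau=\frac r{r'}$. Then $\sigma\tau=y/y'$, the elements $1,\sigma,\tau$ are distinct, and
$$
r'=\frac{\sigma-1}{\tau-\sigma},\qquad r=\tau r',\qquad\beta(r-r')=\frac y\sigma-y'\sigma.
$$
Conversely, each $\sigma\in\F_q^*$ for which $1$, $\sigma$ and $\tau=y/(y'\sigma)$ are distinct gives exactly one solution of (\ref{conic}) by these formulas. At most four values of $\sigma$ are excluded.

Compare $\mathcal P\mathcal P^*$ with the matrix $\mathcal S(y,y')=\sum_{\sigma\neq0}\chi(y/\sigma)\chi(-y'\sigma)$. The entries of $\mathcal P\mathcal P^*-\mathcal S$ have modulus at most $3q$ on the diagonal and at most $4$ off it. Its absolute row and column sums, and hence its norm, are at most $7q$. Finally $\|\mathcal S\|\leq q$, because $\mathcal S$ is a product of two permuted submatrices of the Fourier matrix.
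\end{proof}

\subsection{Fourier decomposition}\label{fourier}

Put $e(a)=\sum_{s\neq0}\chi(sa)$. Thus $e(0)=q-1$, and $e(a)=-1$ for $a\neq0$.

\begin{lemma}\label{Mlemma}
For every $\xi\in\F_q^2$, the matrix
$$
\mathcal M_\xi(w,w')=\sum_r\chi\bigl(r\,\xi\cdot(w'-w)\bigr)\,e\Bigl(w'\wedge w-\frac{t}{r(r+1)}\Bigr),\qquad w,w'\in\F_q^2,
$$
has norm at most $3q^2$.
\end{lemma}

\begin{proof}
Suppose first that $\xi=0$. Then
$$
\mathcal M_0(w,w')=\sum_{s\neq0}\kappa(s)\chi(sw'\wedge w),\qquad\kappa(s)=\sum_r\chi\Bigl(\frac{-st}{r(r+1)}\Bigr).
$$
This is the composition of the matrix $(\chi(w'\wedge w))$, which has norm $q$, with the operator $f\mapsto\sum_s\kappa(s)f(s\,\cdot)$. Dilations form a unitary representation of $\F_q^*$, so the norm of the latter operator is at most the maximum of $|\sum_s\kappa(s)\rho(s)|$ over the characters $\rho$ of $\F_q^*$. For trivial $\rho$ the sum is $-(q-2)$. Otherwise it equals
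$$\sum_{s\neq0}\rho(s)\chi(-st)\cdot\sum_r\rho(r(r+1)).$$
The factors are a Gauss sum and, up to sign, a Jacobi sum, each of modulus at most $\sqrt q$. Hence $\|\mathcal M_0\|\leq q^2$.

Now let $\xi\neq0$. After a change of coordinates in $SL_2(\F_q)$ we may assume that $\xi\cdot w=w_1$. Write $w=(\alpha,a)$ and $w'=(\beta,b)$, so that $w'\wedge w=\beta a-\alpha b$. For functions $u,v$ on $\F_q^2$ put
$$
\tilde u(\alpha,\gamma)=q^{-1/2}\sum_au(\alpha,a)\chi(\gamma a),\qquad
\tilde v(\beta,\gamma)=q^{-1/2}\sum_bv(\beta,b)\chi(-\gamma b).
$$
These transforms preserve norms, and $\sum_{w,w'}u(w)v(w')\mathcal M_\xi(w,w')$ is $q$ times
\begin{equation}\label{blocks}
\sum_{\alpha,\beta}\sum_{s\neq0}\tilde u(\alpha,s\beta)\,\tilde v(\beta,s\alpha)\sum_r\chi\Bigl(r(\beta-\alpha)-\frac{st}{r(r+1)}\Bigr).
\end{equation}
Split this sum according to which of $\alpha,\beta$ vanish. Substitute $\eta=s\alpha\beta$ if neither does, $\gamma=s\beta$ if only $\alpha$ does, and $\gamma=s\alpha$ if only $\beta$ does. With all variables now ranging over $\F_q^*$, the sum (\ref{blocks}) becomes
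$$
\begin{aligned}
&\sum_\eta\sum_{\alpha,\beta}\tilde u(\alpha,\eta/\alpha)\,\tilde v(\beta,\eta/\beta)\,\mathcal K_{-t\eta}(\alpha,\beta)
+\sum_{\gamma,\beta}\tilde u(0,\gamma)\,\tilde v(\beta,0)\,\mathcal L(-t\gamma,\beta)\\
&\qquad+\sum_{\alpha,\gamma}\tilde u(\alpha,0)\,\tilde v(0,\gamma)\,\mathcal L(t\gamma,-\alpha)-(q-2)\,\tilde u(0,0)\,\tilde v(0,0).
\end{aligned}
$$
The hyperbolas $\{(\alpha,\eta/\alpha):\alpha\neq0\}$, the two punctured axes and the origin partition the plane. So this bilinear form is an orthogonal direct sum of blocks, and each block has norm at most $3q$ by Lemmas \ref{Klemma} and \ref{Llemma}. Therefore (\ref{blocks}) has modulus at most $3q\|u\|\|v\|$.
\end{proof}

\subsection{Counting triangles}\label{triangles}

We need the second moment identity that underlies the point-line incidence bounds used in \cite{IRZ} and \cite{LS}.

\begin{lemma}\label{variance}
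Let $m$ be a real function on the lines of $\F_q^2$. Let $m_\theta$ be its sum over the parallel class $\theta$, and let $M=\sum_\theta m_\theta$. Then $\nu(z)=\sum_{l\ni z}m(l)$ has mean $M/q$, and
$$
\sum_{z\in\F_q^2}\Bigl(\nu(z)-\frac Mq\Bigr)^2=q\sum_lm(l)^2-\sum_\theta m_\theta^2.
$$
\end{lemma}

\begin{proof}
A line has $q$ points, distinct parallel lines are disjoint, and any other two lines meet once. Hence $\sum\nu=qM$ and $\sum\nu^2=q\sum m(l)^2+M^2-\sum m_\theta^2$.
\end{proof}

For $x\neq y$, the set
\begin{equation}\label{apex}
l_t(x,y)=\{z:\Delta(x,y,z)=t\}
\end{equation}
is a line parallel to $y-x$.

\begin{proof}[Proof of Theorem \ref{count}]
We identify sets with their indicator functions. Let $m(l)$ be the number of pairs $(x,y)\in A\times B$ with $x\neq y$ and $l_t(x,y)=l$. In Lemma \ref{variance} we then have $\nu(z)=N_t(A,B,\{z\})$ and $M=|A||B|-|A\cap B|$. Consequently
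\begin{equation}\label{start}
\sum_z\Bigl(\nu(z)-\frac{|A||B|}q\Bigr)^2=|A\cap B|^2+W,\qquad W=q\sum_lm(l)^2-\sum_\theta m_\theta^2.
\end{equation}

Two parallel bases can be written uniquely as $(x,x+h)$ and $(x+w,x+w+\lambda h)$, with $h\neq0$ and $\lambda\in\F_q^*$. Their lines (\ref{apex}) have equations $h\wedge(z-x)=t$ and $h\wedge(z-x-w)=t/\lambda$, so they coincide exactly when $h\wedge w=t(1-1/\lambda)$. Thus $W$ is the sum of
$$
A(x)A(x+w)B(x+h)B(x+w+\lambda h)\,e\bigl(h\wedge w-t(1-1/\lambda)\bigr)
$$
over all $x$, $w$, $h\neq0$ and $\lambda\neq0$.

The terms with $\lambda=1$ contribute at most $q(q-1)|A||B|$, because for given $x$ and $h$ only $q$ vectors $w$ satisfy $h\wedge w=0$. For each $\lambda\neq0,1$, the omitted terms with $h=0$ add up to $-|A\cap B|^2$. Therefore
\begin{equation}\label{WR}
W\leq q(q-1)|A||B|+(q-2)|A\cap B|^2+R,
\end{equation}
where $R$ is the same sum taken over $\lambda\neq0,1$ and all $x,w,h$.

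In $R$ substitute $r=1/(\lambda-1)$ and $w'=w+(\lambda-1)h$. Then $h=r(w'-w)$ and $1-1/\lambda=1/(r+1)$. With $F(x,w)=A(x)A(x+w)$ and $G(y,w')=B(y)B(y+w')$, we obtain
$$
R=\sum_r\sum_{x,w,w'}F(x,w)\,G\bigl(x+r(w'-w),w'\bigr)\,e\Bigl(w'\wedge w-\frac t{r(r+1)}\Bigr).
$$
Put $F_\xi(w)=q^{-1}\sum_xF(x,w)\chi(-\xi\cdot x)$, and define $G_\xi$ in the same way. Fourier inversion gives
$$
R=\sum_\xi\sum_{w,w'}F_{-\xi}(w)\,G_\xi(w')\,\mathcal M_\xi(w,w').
$$
By Lemma \ref{Mlemma}, the Cauchy--Schwarz inequality and Plancherel's identity,
$$|R|\leq3q^2\|F\|\|G\|=3q^2|A||B|.$$
Since $|A\cap B|^2\leq|A||B|$, it follows from (\ref{start}) and (\ref{WR}) that
$$
\sum_{z\in\F_q^2}\Bigl(N_t(A,B,\{z\})-\frac{|A||B|}q\Bigr)^2\leq4q^2|A||B|.
$$
The Cauchy--Schwarz inequality over $z\in C$ now yields (\ref{trilinear}).
\end{proof}

\section{Proof of part ii) of Theorem \ref{main}}

\subsection{An evenly distributed projection}\label{projection}

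The following is a form of the generic projection argument of \cite{BKT} and \cite{IRZ}.

\begin{lemma}\label{proj}
Let $E\subseteq\F_q^d$ be nonempty. There is a nonzero linear form $\phi$ such that
$$\sum_{a\in\F_q}\Bigl(|E\cap\phi^{-1}(a)|-\frac{|E|}q\Bigr)^2<|E|.$$
In particular, $\phi(E)$ omits fewer than $q^2/|E|$ elements of $\F_q$.
\end{lemma}

\begin{proof}
A random nonzero form takes equal values at two given distinct points with probability less than $1/q$. So some $\phi$ satisfies $\sum_a|E\cap\phi^{-1}(a)|^2<|E|+|E|^2/q$, which is the first claim. Each omitted value contributes $|E|^2/q^2$ to the sum in the statement.
\end{proof}

\subsection{Two lemmas from additive combinatorics}\label{additive}

We use Pl\"unnecke's inequality in the following form (see \cite{Pe}). If $X,Y_0$ are finite nonempty subsets of an abelian group and $|Y_0+X|\leq D|Y_0|$, then some nonempty $Y\subseteq Y_0$ satisfies $|Y+X+X|\leq D^2|Y|$. We write $k\cdot X=\{kx:x\in X\}$.

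\begin{lemma}\label{dilates}
Let $q$ be odd, and let $X\subseteq\F_q$ be nonempty with $|X-X|\leq D|X|$. Then there are at least $|X|/D^4$ elements $u$ such that $u$, $2u$ and $4u$ all lie in $X-X$.
\end{lemma}

\begin{proof}
Pl\"unnecke's inequality with $Y_0=-X$ gives a nonempty $Y\subseteq X$ with $|X+X-Y|\leq D^2|Y|$. For any $S\subseteq X$, the map $(x,y)\mapsto2x-y$ on $S\times Y$ therefore takes some value $s$ at least $|S|/D^2$ times. This yields $S'\subseteq S$ with $|S'|\geq|S|/D^2$ and $2\cdot S'-s\subseteq X$.

Apply this to $S=X$, obtaining $X_1\subseteq X$ and $s_1$, and then to $S=2\cdot X_1-s_1$. We find $X_2\subseteq X_1$ with $|X_2|\geq|X|/D^4$ such that each of $X_2$, $2\cdot X_2$ and $4\cdot X_2$ lies in a translate of $X$. Every $u\in X_2-X_2$ has the required property.
\end{proof}

The next lemma is the sums-differences inequality with exponent $\frac74$ of Katz and Tao (\cite{KT}), allowing for multiplicities. We reproduce their argument in the coordinates that we need. Put $\pi_j(a,v)=ja+v$.

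\begin{lemma}\label{katztao}
Let $\F_q$ have characteristic at least $5$, and let $\Gamma\subseteq\F_q^2$. Suppose that $|\pi_j(\Gamma)|\leq N$ for $j=2,-1,-2,-4$, and that at most $\mu$ points of $\Gamma$ have any given first coordinate. Then $|\Gamma|^4\leq\mu N^7$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, at least $|\Gamma|^2/N$ pairs $(g_1,g_2)\in\Gamma^2$ satisfy $\pi_2(g_1)=\pi_2(g_2)$. On these pairs, $(\pi_{-2}(g_1),\pi_{-4}(g_2))$ takes at most $N^2$ values. A second application gives at least $|\Gamma|^4/N^4$ quadruples in $\Gamma^4$ with
$$
\begin{aligned}
\pi_2(g_1)&=\pi_2(g_2),&\pi_2(g_3)&=\pi_2(g_4),\\
\pi_{-2}(g_1)&=\pi_{-2}(g_3),&\qquad\pi_{-4}(g_2)&=\pi_{-4}(g_4).
\end{aligned}
$$
We have $4\pi_{-1}=\pi_2+3\pi_{-2}$, $2\pi_{-1}=\pi_2+\pi_{-4}$ and $2\pi_{-4}=3\pi_{-2}-\pi_2$. So every such quadruple satisfies
$$
4\pi_{-1}(g_1)-2\pi_{-1}(g_2)-2\pi_{-4}(g_3)=\pi_2(g_4)-\pi_{-4}(g_4),
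$$
and the right side is $6$ times the first coordinate of $g_4$.

Choose the three values $\pi_{-1}(g_1)$, $\pi_{-1}(g_2)$, $\pi_{-4}(g_3)$, in at most $N^3$ ways. There are then at most $\mu$ choices of $g_4$. After that, $g_3$ is determined by its images under $\pi_2,\pi_{-4}$, then $g_2$ by $\pi_{-1},\pi_{-4}$, and finally $g_1$ by $\pi_2,\pi_{-1}$. Hence $|\Gamma|^4/N^4\leq\mu N^3$.
\end{proof}

\subsection{Combining the estimates of sections \ref{projection} and \ref{additive}}

\begin{proof}[Proof of part ii) of Theorem \ref{main}]
Write $|E|=Kq$, so that $K\geq3q^{15/46}$. Suppose that some $t\in\F_q^*$ is not in $V_2(E)$. Part i) gives $K<2q^{1/3}$. Hence $q^{1/138}>\frac32$, and in particular $K\geq16$.

After a change of coordinates in $SL_2(\F_q)$, the form given by Lemma \ref{proj} is the second coordinate. Put
$$E_a=\{x\in\F_q:(x,a)\in E\},\qquad Z=\{a:E_a=\emptyset\},\qquad N=q/K.$$
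Then $|Z|\leq N$. Also, at most $4q/K\leq q/4$ values of $a$ have $|E_a|<K/2$.

The triple $((x,a),(y,a),(z,b))$ has area $(y-x)(b-a)$. Since $t$ does not occur,
\begin{equation}\label{empty}
a+\frac tu\in Z\qquad\text{for every nonzero }u\in E_a-E_a.
\end{equation}
Difference sets are symmetric and $q$ is odd, so $(a,u)\mapsto(a+t/u,\,a-t/u)$ maps these pairs injectively into $Z\times Z$. Thus
$$
\sum_a\bigl|(E_a-E_a)\setminus\{0\}\bigr|\leq N^2,
$$
and at most $q/4$ of the summands exceed $4N^2/q=4q/K^2$. We conclude that at least $q/2$ values of $a$, which we call good, satisfy
$$
|E_a|\geq\frac K2,\qquad|E_a-E_a|\leq\frac{8q}{K^2}\leq D|E_a|,\qquad\text{where }D=\frac{16q}{K^3}.
$$

Since $\frac{15}{46}>\frac4{13}$ and $3^{13}>2^{18}$, we have
$$\mu_0:=\frac K{4D^4}=\frac{K^{13}}{2^{18}q^4}\geq1.$$
For each good $a$, Lemma \ref{dilates} gives at least $2\mu_0-1\geq\mu_0$ nonzero elements $u$ with $u,2u,4u\in E_a-E_a$. Select exactly $\mu=\lceil\mu_0\rceil$ of them, and let $\Gamma$ be the set of all the resulting points $(a,t/u)$. Then $|\Gamma|\geq q\mu/2$.

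For $j=2,-1,-2,-4$, applying (\ref{empty}) to $ju$ shows that $\pi_j(\Gamma)\subseteq j\cdot Z$. Lemma \ref{katztao} now gives $(q\mu/2)^4\leq\mu(q/K)^7$, that is, $\mu^3K^7\leq16q^3$. As $\mu\geq\mu_0$, we arrive at
$$K^{46}\leq2^{58}q^{15}<3^{46}q^{15},$$
which contradicts $K\geq3q^{15/46}$.
\end{proof}

\section{Proof of part iii) of Theorem \ref{main}}

\begin{proof}
Let $k=|E|-q$. On each line that meets $E$, mark one point $x\in E$, and consider the ordered pairs $(x,y)$ in which $y$ is another point of $E$ on that line. Each of the $q+1$ parallel classes supplies at least $k$ such pairs. Select exactly $k$ from each class. For $t\in\F_q$, let $m_t(l)$ be the number of selected pairs with $l_t(x,y)=l$, where $l_t(x,y)$ is defined by (\ref{apex}) for $t=0$ as well.

Fix a class $\theta$, and make it horizontal by a change of coordinates in $SL_2(\F_q)$. A selected pair at height $a$ with $y-x=(u,0)$ has
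$$l_t(x,y)=\{z:z_2=a+t/u\}.$$
Different selected pairs give different $(a,u)$, and hence different affine functions $t\mapsto a+t/u$. Their lines therefore coincide for at most one $t$, so that
$$\sum_{t\in\F_q}\sum_{l\in\theta}m_t(l)^2\leq qk+k(k-1).$$

Put $\nu_t(z)=\sum_{l\ni z}m_t(l)$. The sum of $m_t$ over each class is $k$. Applying Lemma \ref{variance} for each $t$ and adding, we get
$$
\begin{aligned}
\sum_{t\in\F_q}\sum_{z\in\F_q^2}\Bigl(\nu_t(z)-\frac{(q+1)k}{q}\Bigr)^2&\leq q(q+1)\bigl(qk+k(k-1)\bigr)-q(q+1)k^2\\
&=q(q+1)(q-1)k.
\end{aligned}
$$
If $t\neq0$ and $t\notin V_2^z(E)$, then $\nu_t(z)=0$. The number of such pairs $(t,z)$ is therefore at most
$$\frac{q^3(q-1)}{(q+1)k}<\frac{q^3}{k}.$$
This proves (\ref{pinned}), and the last assertion follows by averaging over $z\in E$.
\end{proof}

\section{Proof of Theorem \ref{conj}}

\begin{proof}[Proof of part i)]
We combine a large slice with a large projection, as was done for the finite plane in \cite{IRZ} and for Euclidean space by Shmerkin and Yavicoli (\cite{SY}).

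Since $|E|>q^{d-1}\geq q^2$, Lemma \ref{proj} gives a linear form with $\phi(E)=\F_q$. Some hyperplane $\phi^{-1}(a)$ contains more than $q^{d-2}$ points of $E$. These do not lie in an affine subspace of dimension $d-2$, so they include $d$ affinely independent points $x^1,\ldots,x^d$. The function
$$z\mapsto\det(x^1-z,\ldots,x^d-z)$$
is affine and vanishes exactly on $\phi^{-1}(a)$. It therefore equals $c(\phi(z)-a)$ for some $c\neq0$, and so it takes every value on $E$.
\end{proof}

\begin{proof}[Proof of part ii)]
We begin with $q=4$. Regard $\F_{16}$ as a plane over $\F_4$. The form $xy^4+x^4y$ is $\F_4$-valued, bilinear, alternating and nonzero, so it equals $x\wedge y$ in a suitable basis. Let $H$ consist of $0$ and the five fifth roots of unity. This is the classical hyperoval in the plane of order $4$.

If $x,y$ are distinct fifth roots of unity, then $x\wedge y=\zeta+\zeta^{-1}$, where $\zeta=x/y$. The relation $\zeta^2+\zeta+1+\zeta^{-1}+\zeta^{-2}=0$ shows that this is a root of $X^2+X+1$. It therefore lies in $\Omega=\F_4\setminus\F_2$, the non-trivial additive coset of $\F_2$. The area $x\wedge y+y\wedge z+z\wedge x$ of three distinct points of $H$ is a sum of one or three elements of $\Omega$, so it also lies in $\Omega$. Triples with a repeated point have area $0$. Hence no triple in $H\subset\F_4^2$ has area $1$.

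Now let $q$ be any power of $4$, and let $T:\F_q\to\F_4$ be the trace, which is $\F_4$-linear and onto. For $x\in\F_q\times\F_4$ write $\bar x=(T(x_1),x_2)$, and put
$$E=\{x\in\F_q\times\F_4:\bar x\in H\}.$$
Then $|E|=6\cdot\frac q4=\frac{3q}2$. The second coordinates lie in $\F_4$, so for all $x,y,z\in E$,
$$T(\Delta(x,y,z))=\Delta(\bar x,\bar y,\bar z)\neq1.$$
Thus $V_2(E)$ contains none of the $\frac q4$ elements of trace $1$.
\end{proof}

\end{document}
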